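# Residual finiteness of topological mapping class groups via mapping tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using embedding calculus and profinite homotopy theory, Mezher proved that topological mapping class groups of smoothable 2-connected manifolds of high dimension are residually finite. We give a short proof by obstruction theory and simply connected surgery. It needs only simple connectivity and works in every dimension at least 5, with arbitrary boundary. It also shows that the finite residual of the smooth mapping class group comes from homotopy spheres that bound parallelisable manifolds.

## 1. Introduction

The *finite residual* $\operatorname{fr}(G)$ of a group $G$ is the intersection of its subgroups of finite index. The group is *residually finite* if $\operatorname{fr}(G)=1$. The finite residual is unchanged on passing to a subgroup of finite index, and every homomorphism to a finitely generated abelian group kills it.

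### Previous results

Serre [Se] deduced from Sullivan's work [Su, Theorem 3.2] that the group of homotopy classes of self-equivalences of a simply connected finite complex is residually finite. Krannich and Randal-Williams [KRW] showed that smooth mapping class groups of simply connected high-dimensional manifolds need not be.

Mezher's main theorem [Me, Theorem A] states that $\pi_0\mathrm{Homeo}_\partial(W)$ is residually finite if $W^d$ is compact, smoothable and 2-connected, and either $W$ is closed with $d\ge6$, or $\partial W\ne\varnothing$ with $d\ge5$. To my knowledge his is the only previous proof. It uses the Weiss fibre sequence, the convergence and the layers of the embedding calculus tower, profinite completion of presheaves of spaces, and parametrised smoothing theory.

For closed smooth 2-connected manifolds with $d\ge 6$, Mezher also showed that the finite residual of the smooth mapping class group lies in the image of $\Theta_{d+1}\cong\pi_0\mathrm{Diff}_\partial(D^d)$ [Me, Theorem C]. For $\#^g(S^n\times S^n)$ with $n\ge3$ odd and $g\ge2$, Krannich, Kupers and Mezher identified it as the image of $bP_{2n+2}$ [KKM, Theorem 2.3].

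### What is new

We give a short proof that uses none of the tools just listed and gives stronger statements. Throughout, "simply connected" includes connected, and $\partial W$ is arbitrary, possibly empty.

**Theorem 1.** *Let $W$ be a compact, simply connected, smoothable topological manifold of dimension $d\ge5$. Then $\pi_0\mathrm{Homeo}_\partial(W)$ is residually finite, and hence so is its orientation-preserving subgroup.*

**Theorem 2.** *Let $W$ be a compact, simply connected smooth manifold of dimension $d\ge5$. Then $\operatorname{fr}(\pi_0\mathrm{Diff}_\partial(W))$ lies in the image of $bP_{d+2}\subset\pi_0\mathrm{Diff}_\partial(D^d)$ under extension by the identity. In particular, $\pi_0\mathrm{Diff}_\partial(W)$ is residually finite when $d$ is odd.*

Theorem 1 contains all cases of [Me, Theorem A], and Theorem 2 sharpens [Me, Theorem C]. Mezher's intermediate result on the stages of the embedding calculus tower is neither used nor reproved.

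The idea is as follows. Consider a tangential structure whose fibre has finite homotopy groups. The mapping class group acts on the finite set of such structures on $W$. On a stabiliser, the mapping torus defines a homomorphism to a finitely generated bordism group. So an element of the finite residual has null-bordant mapping torus for every such structure. Obstruction theory extends this conclusion to the tangential structure given by $W$ itself. Surgery then turns the null-bordism into a pseudo-isotopy.

Using surgery on a null-bordism of the mapping torus to find a pseudo-isotopy is an idea from Kreck's modified surgery [Kr]. The mapping torus homomorphism appears, for example, in [GRW]. Lemma 4 below is a fibrewise form of Sullivan's theorem [Su, Theorem 3.2], and its use of difference classes follows his. We prove it directly, without completions.

### Classical inputs

Let $B$ be $B\mathrm{STop}$ in the topological category and $B\mathrm{SO}$ in the smooth category. It is simply connected with finitely generated homotopy groups [KS, Essay V]. Besides standard homotopy theory we use the following four theorems. Their topological versions are due to Kirby and Siebenmann [KS].

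**(PT) Pontryagin–Thom.** Given $Y\to B$, let $\xi_Y$ be the induced stable bundle and $MY$ the Thom spectrum of $-\xi_Y$, normalised to rank zero. For $n\ge6$, the bordism group $\Omega_n^Y$ of closed $n$-manifolds $N$ with a stable bundle map $\tau_N\to\xi_Y$ is naturally isomorphic to $\pi_nMY$.

**(S) Simply connected surgery** [Br]. Let $\Phi:(V,\partial V)\to(N,\partial N)$ be a degree one normal map of compact $n$-manifolds with nonempty boundary, where $n\ge6$. Suppose that $N$ is simply connected and that $\Phi$ is a homotopy equivalence on boundaries. Then, after boundary connected sum with a suitable parallelisable manifold bounded by a homotopy sphere $\Sigma\in bP_n$, interior surgeries make $\Phi$ a homotopy equivalence. The added manifold is a plumbing that cancels the signature or Kervaire obstruction.

**(H) The h-cobordism theorem** [Sm]. Let $V$ be compact and simply connected, of dimension at least 6, with $\partial V=Q_0\cup(\partial Q_0\times I)\cup Q_1$. If both inclusions $Q_i\to V$ are homotopy equivalences, then the product structure on the side extends to an isomorphism $Q_0\times I\cong V$ that is the identity on $Q_0$.

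**(C) Cerf's theorem** [Ce]. For $W$ as in Theorem 1 or 2, an automorphism that is pseudo-isotopic to the identity rel $\partial W$ is isotopic to the identity rel $\partial W$.

For smoothable $W$, the topological case of (C) follows from the smooth one. Take a topological pseudo-isotopy $F$, which we may assume is the identity near $W\times0\cup\partial W\times I$. Apply "concordance implies isotopy" [KS, Essay I, Theorem 4.1] to the smoothing of $W\times I$ pulled back by $F$. This shows that $F$ is isotopic, relative to that subset, to a smooth pseudo-isotopy.

## 2. Finite models

This section is pure homotopy theory. In it, $X\to B$ denotes *any* map between simply connected spaces with finitely generated homotopy groups. Spaces have CW homotopy type, maps are replaced by fibrations when needed, and fibres and pullbacks are homotopy fibres and homotopy pullbacks.

Call a map *finite* if each fibre has finitely many components and all their homotopy groups are finite. Infinitely many of these groups may be nonzero. Finite maps are closed under composition and pullback.

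A **finite model** of $X\to B$ is a factorisation $X\to Y\to B$ with $Y$ simply connected and $Y\to B$ finite. If only the second condition holds, we can arrange the first by passing to the universal cover of the component of $Y$ that receives $X$. This is a finite cover.

Fix a finite CW pair $(K,L)$, a map $K\to B$, and a lift to $X$ over $L$. For a factorisation $X\to Y\to B$, let $S(Y)$ be the space of lifts $K\to Y$ that extend the induced lift over $L$. If $Y\to B$ is finite, induction over the cells of $(K,L)$ shows that $S(Y)$ has finitely many components, each with finite fundamental group. We use the same symbol for a point of $S(X)$ and its image in $S(Y)$.

We need one construction. Let $E\to Z$ be a fibration of simply connected spaces with fibre $K(A,n)$, where $A$ is abelian and $n\ge1$. It is principal, so $E$ is the fibre of a map $Z\to K(A,n+1)$. For a subgroup $A'\subset A$, let $E/A'$ be the fibre of the composite $Z\to K(A/A',n+1)$. This gives a factorisation
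$$E\longrightarrow E/A'\longrightarrow Z$$
whose two maps have fibres $K(A',n)$ and $K(A/A',n)$. In particular $E/A'$ is simply connected.

The first lemma is a form of the classical "goodness" of Eilenberg–MacLane spaces; compare [AM].

**Lemma 3.** *If $A$ is finitely generated free abelian and $C$ is finite abelian, then every class in $H^*(E;C)$ is pulled back from $E/mA$ for some $m\ge1$.*

*Proof.* The fibres of the maps $E\to E/m!A$ form the inverse sequence
$$K(A,n)\xleftarrow{\,2\,}K(A,n)\xleftarrow{\,3\,}K(A,n)\xleftarrow{\,4\,}\cdots.$$
We claim that the direct limit of their reduced cohomology with coefficients in $C$ vanishes. By exactness it suffices to treat $C=\mathbb F_p$. The group $\widetilde H_t(K(A,n);\mathbb F_p)$ is finite. Its direct limit under the endomorphism induced by $p:A\to A$ is $\widetilde H_t(K(A[1/p],n);\mathbb F_p)=0$. So this endomorphism and its dual are nilpotent, which proves the claim.

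Now take the direct limit of the Serre spectral sequences
$$H^s\big(E/m!A;\,H^t(K(m!A,n);C)\big)\Longrightarrow H^{s+t}(E;C).$$
For $t>0$ each coefficient group is finite, so by the claim it maps to zero at a later stage. Only the row $t=0$ remains in the limit. Hence $\varinjlim H^*(E/m!A;C)\cong H^*(E;C)$. ∎

**Lemma 4.** *If $s_0,s_1$ lie in different components of $S(X)$, then they lie in different components of $S(Y)$ for some finite model $Y$.*

*Proof.* The fibre $F$ of $X\to B$ is connected, and its homotopy groups, including $\pi_1$, are finitely generated abelian. Consider the Moore–Postnikov tower
$$X\to\cdots\to P_2\to P_1\to P_0=B.$$
Each $P_j$ is simply connected, so $P_j\to P_{j-1}$ is principal with fibre $K(\pi_jF,j)$. For $r\ge\dim K$, the map $\pi_0S(X)\to\pi_0S(P_r)$ is injective by obstruction theory. So we may replace $X$ by any such $P_r$.

It therefore suffices to prove the lemma when $\pi_jF$ is finite for all $j>n$, by induction on $n$. If $n=0$, take $Y=X$. Now let $n\ge1$, and assume that $X=P_r$ with $r\ge n$.

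*Step 1: move the infinite part of $\pi_nF$ to the top of the tower.* For $n\le j\le r$ we construct a factorisation
$$P_j\longrightarrow Z_j\longrightarrow P_{n-1}$$
whose second map is finite and whose first map has fibre $K(A_j,n)$, with $A_j$ finitely generated free abelian.

To begin, choose a free subgroup $A_n\subset\pi_nF$ of finite index and put $Z_n=P_n/A_n$.

Suppose $Z_j$ has been constructed. The $k$-invariant of $P_{j+1}\to P_j$ has coefficients in the finite group $\pi_{j+1}F$. By Lemma 3, applied to $P_j\to Z_j$, it is pulled back from a class on some $P_j/mA_j$. Let $Z_{j+1}\to P_j/mA_j$ be the principal fibration with this class as its $k$-invariant. Then
$$P_{j+1}\simeq P_j\times_{P_j/mA_j}Z_{j+1},$$
so $P_{j+1}\to Z_{j+1}$ has fibre $K(mA_j,n)$. Each map in $Z_{j+1}\to P_j/mA_j\to Z_j\to P_{n-1}$ is finite. This completes the construction.

Put $Z=Z_r$ and $A=A_r$, so that $X\to Z$ has fibre $K(A,n)$. For every $m\ge1$ the map $X/mA\to P_{n-1}$ is finite. The fibre of $X/mA\to B$ thus has finite homotopy groups in degrees at least $n$. By the induction hypothesis, it suffices to separate $s_0$ and $s_1$ in some $S(X/mA)$.

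*Step 2: reduce modulo $m$.* If $s_0,s_1$ lie in different components of $S(Z)$, take $m=1$. Otherwise, use the fibre sequence
$$S(X)\longrightarrow S(Z)\longrightarrow\operatorname{Map}_*\big(K/L,\,K(A,n+1)\big),$$
where $K/\varnothing=K_+$. The group $H=H^n(K,L;A)$ acts transitively on the components of $S(X)$ lying over the component of $s_0$ in $S(Z)$. The stabiliser of $[s_0]$ is the image $J$ of $\pi_1(S(Z),s_0)\to H$. So $[s_1]=a\cdot[s_0]$ for some $a\notin J$. Since $H/J$ is finitely generated abelian, there is an $m\ge1$ with $a\notin J+mH$.

The corresponding fibre sequence for $X/mA$ is obtained by reducing coefficients. Write $\rho:H\to H^n(K,L;A/mA)$ for the reduction. Then $s_0$ and $s_1$ lie in the same component of $S(X/mA)$ if and only if $\rho(a)\in\rho(J)$. Since $A$ is free, the Bockstein sequence gives $\ker\rho=mH$. Hence $\rho(a)\notin\rho(J)$, as required. ∎

Applying Lemma 4 over a different base gives a statement about paths.

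**Corollary 5.** *Let $Y$ be a finite model of $X\to B$, and let $s_0,s_1\in S(X)$. There is a finite model $X\to Y'\to Y$ with the following property. The image in $S(Y)$ of any path from $s_0$ to $s_1$ in $S(Y')$ is homotopic, rel endpoints, to the image of a path from $s_0$ to $s_1$ in $S(X)$.*

*Proof.* There are finitely many homotopy classes $\gamma$ of paths from $s_0$ to $s_1$ in $S(Y)$. Call $\gamma$ *bad* if it does not come from such a path in $S(X)$.

Lift a representative of a bad $\gamma$ along the fibration $S(X)\to S(Y)$, starting at $s_0$, and call the endpoint $s_\gamma$. Then $s_\gamma$ and $s_1$ are lifts to $X$ of the same map $K\to Y$. Since $\gamma$ is bad, they are not homotopic rel $L$ through such lifts. Lemma 4, applied to $X\to Y$, gives a finite model $X\to Y_\gamma\to Y$ in which they are still not homotopic through such lifts. By homotopy lifting for $S(Y_\gamma)\to S(Y)$, the class $\gamma$ does not come from a path from $s_0$ to $s_1$ in $S(Y_\gamma)$.

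Let $Y'$ be the fibre product over $Y$ of the finitely many $Y_\gamma$, made simply connected as above. No bad class comes from $S(Y')$. ∎

## 3. Mapping tori

We now work in either category, with $W$ as in Theorem 1 or 2 and with $B=B\mathrm{STop}$ or $B\mathrm{SO}$. Orient $W$, and let $\Gamma$ be its orientation-preserving mapping class group rel boundary. It has index at most two in the full mapping class group, so the two groups have the same finite residual. Using a collar, we take automorphisms and isotopies to be the identity near $\partial W$.

For $Y\to B$, a *$Y$-structure* on an oriented manifold $N$ is an oriented stable bundle map $\tau_N\to\xi_Y$. In the topological category $\tau_N$ is the tangent microbundle, and spaces of bundle maps are understood simplicially.

Let $X$ be $W$ itself, regarded as a space over $B$ by its stable tangent bundle. The identity of $\tau_W$ is an $X$-structure $\ell$ on $W$. For $X\to Y\to B$, consider the space of $Y$-structures on $W$ that agree with $\ell$ over $\partial W$. The corresponding space of bundle maps to the universal bundle is contractible. So this space is weakly equivalent, naturally in $Y$, to the space of lifts in Section 2 with $(K,L)=(W,\partial W)$. We denote it by $S(Y)$ as well. Automorphisms of $W$ act on it by pullback. By Serre's finiteness theorem $X$ has finitely generated homotopy groups, so Section 2 applies.

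If $Y$ is $X$ or a finite model of $X\to B$, then $Y$ has finitely generated homology groups. By the Thom isomorphism and Serre's theorem, the groups $\pi_iMY$ are finitely generated. By (PT), so is $\Omega^Y_{d+1}$.

For an automorphism $f$ representing an element of $\Gamma$, define the closed $(d+1)$-manifold
$$T_f=\frac{W\times[0,1]}{(x,1)\sim(f(x),0)}\ \cup_{\partial W\times S^1}\ (\partial W\times D^2).$$
Thus $T_{\mathrm{id}}=\partial(W\times D^2)$.

A path $h$ from $\ell$ to $f^*\ell$ in $S(Y)$ gives a $Y$-structure on the vertical tangent bundle of the mapping torus, constant over $\partial W\times S^1$. Give $S^1$ the stable framing that extends over $D^2$. We obtain a $Y$-structure on $T_f$, and hence a class
$$t_Y(f,h)\in\Omega^Y_{d+1}.$$
This class is natural in $Y$. It is unchanged when the pair $(f,h)$ is deformed, since a deformation gives a bordism.

The deformation classes of pairs form a group $\Gamma^Y$ under
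$$(f,h)(g,k)=(fg,\ k\text{ followed by }g^*h).$$
The map $t_Y:\Gamma^Y\to\Omega^Y_{d+1}$ is a homomorphism, by the usual pair-of-pants bordism. In detail, the two pairs define a $W$-bundle over $S^1\vee S^1$ with a fibrewise $Y$-structure and trivialised boundary. Pull it back to a pair of pants $P\simeq S^1\vee S^1$. Regard $P$ as the complement of three discs in $\partial D^3$, and attach $\partial W\times D^3$ along $\partial W\times P$. With the framing of $D^3$, the result is a $Y$-bordism from $T_f\sqcup T_g$ to $T_{fg}$.

**Lemma 6.** *Let $[f]\in\operatorname{fr}(\Gamma)$, and let $Y$ be a finite model of $X\to B$. Then there is a path $h$ from $\ell$ to $f^*\ell$ in $S(Y)$ with $t_Y(f,h)=0$.*

*Proof.* The image $\Gamma'$ of $\Gamma^Y\to\Gamma$ is the stabiliser of $[\ell]$ in the finite set $\pi_0S(Y)$. It has finite index, so $[f]\in\operatorname{fr}(\Gamma')$.

Let $N$ be the kernel of $\Gamma^Y\to\Gamma'$. Then $t_Y$ induces a homomorphism $\Gamma'\to\Omega^Y_{d+1}/t_Y(N)$. Its target is finitely generated abelian, so it kills $[f]$. After correcting by an element of $N$, we get a preimage of $[f]$ in $\Gamma^Y$ on which $t_Y$ vanishes. Deforming along an isotopy, we may represent it by a pair whose first entry is $f$. ∎

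**Lemma 7.** *There is a finite model $Y$ of $X\to B$ for which $\Omega^X_{d+1}\to\Omega^Y_{d+1}$ is injective.*

*Proof.* We have $\pi_{d+1}MX\otimes\mathbb Q\cong H_{d+1}(W;\mathbb Q)=0$. So $\pi_{d+1}MX$ is finite, say of order $q$. Let $E$ be the cofibre of multiplication by $q$ on the spectrum $MX$. All homotopy groups of $E$ are finite, and $u:MX\to E$ is injective on $\pi_{d+1}$. It suffices to factor $u$ through $MY$ for a finite model $Y$.

For $b\in B$, let $\mathbb S_b$ be the Thom spectrum of $\{b\}\to B$, a copy of the sphere spectrum. For any $\theta:Y\to B$ we have $MY\simeq\operatorname{hocolim}_{y\in Y}\mathbb S_{\theta(y)}$; see [ABGHR]. Let $R\to B$ be the fibration with fibres
$$\operatorname{Map}(\mathbb S_b,E)\simeq\Omega^\infty E.$$
It is a finite map. By the universal property of the homotopy colimit, maps $MY\to E$ correspond naturally to maps $Y\to R$ over $B$. So $u$ corresponds to a map $X\to R$ over $B$, and by naturality it factors as $MX\to MR\to E$. Let $Y$ be the universal cover of the component of $R$ that receives $X$. ∎

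**Proposition 8.** *If $[f]\in\operatorname{fr}(\Gamma)$, then there is a path $h$ from $\ell$ to $f^*\ell$ in $S(X)$ with $t_X(f,h)=0$.*

*Proof.* Choose $Y$ as in Lemma 7. Then choose $X\to Y'\to Y$ as in Corollary 5, with $s_0=\ell$ and $s_1=f^*\ell$. Since $Y'$ is also a finite model of $X\to B$, Lemma 6 gives a path $h'$ from $\ell$ to $f^*\ell$ in $S(Y')$ with $t_{Y'}(f,h')=0$.

By Corollary 5, there is a path $h$ from $\ell$ to $f^*\ell$ in $S(X)$ that becomes homotopic to $h'$ in $S(Y)$. Hence $t_X(f,h)$ maps to zero in $\Omega^Y_{d+1}$. By the choice of $Y$, it is zero. ∎

## 4. Proof of Theorems 1 and 2

Let $[f]\in\operatorname{fr}(\Gamma)$, and choose $h$ as in Proposition 8.

**A normal map.** The path $h$ covers a homotopy $h_t:W\to W$, rel $\partial W$, from the identity to $f$. Define
$$\varphi:T_f\to\partial(W\times D^2)$$
by $[x,t]\mapsto(h_t(x),e^{2\pi it})$ on the mapping torus and by the identity on $\partial W\times D^2$. On the mapping torus it is a fibre homotopy equivalence to $W\times S^1$ that is the identity on the boundary. So $\varphi$ is an orientation-preserving homotopy equivalence.

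Since $t_X(f,h)=0$, there is a compact oriented manifold $V$ with $\partial V=T_f$ such that the first coordinate of $\varphi$ extends to a map $V\to W$ covered by a stable bundle map $\tau_V\to\tau_W$. The second coordinate extends over $V$ because $D^2$ is contractible. We obtain a normal map
$$\Phi:(V,T_f)\to\big(W\times D^2,\ \partial(W\times D^2)\big)$$
extending $\varphi$. It has degree one because $\varphi$ does.

**The shape of the boundary.** Put $Q=W\times I$. Let $\bar f$ be the automorphism of $\partial Q$ that is $f$ on $W\times1$ and the identity elsewhere. Identify $D^2$ with $I\times I$ so that $1\in S^1$ corresponds to $(1,\tfrac12)$. Then $T_f$ is obtained from $\partial(Q\times I)$ by cutting along $W\times\{(1,\tfrac12)\}$ and regluing by $f$. Thus
$$\partial V=Q_0\cup C_f\cup Q_1,$$
where $Q_0,Q_1$ are copies of $Q$ and $C_f$ is the mapping cylinder of $\bar f$. Each $h_t$ is a homotopy equivalence, so $\Phi$ restricts to homotopy equivalences $Q_i\to W\times D^2$.

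**Surgery.** Apply (S) to $\Phi$, forming the boundary connected sum at an interior point of $C_f$. We obtain a homotopy equivalence $V'\to W\times D^2$, unchanged on $Q_0$ and $Q_1$, with
$$\partial V'=Q_0\cup(C_f\,\#\,\Sigma)\cup Q_1,\qquad\Sigma\in bP_{d+2}.$$

Connected sum with $\Sigma$ amounts to cutting along a $d$-disc and regluing by the corresponding diffeomorphism of $D^d$. So $C_f\#\Sigma\cong C_{fg}$ rel boundary, where $g$ is supported in a disc in $W$ and represents there an element of $bP_{d+2}\subset\pi_0\mathrm{Diff}_\partial(D^d)$.

Both inclusions $Q_i\to V'$ are homotopy equivalences, and $V'$ is simply connected of dimension $d+2\ge7$. By (H), the product structure on $C_{fg}$ extends over $V'$. Comparing the two ends gives an automorphism of $Q=W\times I$ that restricts to $\overline{fg}$ on $\partial Q$. This is a pseudo-isotopy rel $\partial W$ from the identity to $fg$. By (C),
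$$[f]=[g]^{-1}\in\Gamma.$$

In the topological category $[g]=1$ by the Alexander trick. So $\operatorname{fr}(\Gamma)=1$, which proves Theorem 1.

In the smooth category $[f]$ lies in the image of $bP_{d+2}$, and this group vanishes when $d$ is odd [KM]. This proves Theorem 2. ∎
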